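\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}

\title{Numbers not representable as $n+w(n)$:\\ a Poisson law with the optimal exponent}
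\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be $\omega$, $\Omega$, or any other non-negative integer-valued additive function with $w(p)=1$ and $w(n)\le n^{o(1)}$. We prove that $N/e+O(N(\log\log N)^{-1/2+\eps})$ of the integers up to $N$ are not of the form $n+w(n)$. The numbers of representations of consecutive integers are asymptotically independent Poisson variables, and the total variation distance to this law is $(\log\log N)^{-1/2+o(1)}$. We also find two main terms for the number of solutions of $n+w(n)=n'+w(n')$.
\end{abstract}

\section{Introduction}

Throughout, $w$ is an additive function with values in $\{0,1,2,\dots\}$ such that $w(p)=1$ for every prime $p$. The standard examples are $\omega$ and $\Omega$. Put
\[
r(m)=|\{n\ge1 : n+w(n)=m\}|,\qquad \Xi(N)=|\{m\le N : r(m)=0\}|.
\]
Kucheriaviy \cite{Kuch} proved that $\Xi(N)\gg N/\log\log N$ and conjectured that $\Xi(N)\gg N$. We obtain an asymptotic formula. For the error term we assume that
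\begin{equation}\label{growth}
w(n)\ll_\delta n^\delta\quad\text{for every }\delta>0,
\end{equation}
which holds for $\omega$ and $\Omega$.

\begin{theorem}\label{main}
If \eqref{growth} holds, then for every $\eps>0$
\[
\Xi(N)=\frac Ne+O\left(\frac{N}{(\log\log N)^{1/2-\eps}}\right).
\]
Without \eqref{growth} we still have $\Xi(N)\sim N/e$.
\end{theorem}

This is a consequence of a Poisson law whose rate of convergence we determine. For a fixed integer $H\ge1$ let
\[
\mathfrak d_H(N)=\sum_{j_0,\dots,j_{H-1}\ge0}\left|\frac{|\{m\le N: r(m+h)=j_h\text{ for }0\le h<H\}|}{N}-\prod_{h=0}^{H-1}\frac{e^{-1}}{j_h!}\right|.
\]

\begin{theorem}\label{poisson}
If \eqref{growth} holds, then for every $\eps>0$ and all large $N$
\[
\frac{1}{(\log\log N)^{1/2}(\log\log\log N)^2}\ll \mathfrak d_H(N)\ll\frac1{(\log\log N)^{1/2-\eps}}.
\]
\end{theorem}

So the exponent $1/2$ in Theorem \ref{poisson} is optimal. No rate in that theorem can hold for all $w$: if $w(2^a)>N$, then the mean of $r$ on $[1,N]$ is at most $1-2^{-a-1}+O(1/N)$. Treating the events $w(m-k)=k$ as independent suggests that $\Xi(N)-N/e$ is asymptotic to $-N/(4e\sqrt{\pi\log\log N})$. We do not prove this, and so we do not claim that Theorem \ref{main} itself is optimal. We do find the second term for
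\[
G(N)=|\{(n,n'): n+w(n)=n'+w(n'),\ n,n'\le N,\ n\ne n'\}|.
\]

\begin{theorem}\label{pairs}
If \eqref{growth} holds, then for every $\eps>0$
\[
G(N)=N-\frac{N}{2\sqrt{\pi\log\log N}}+O\left(\frac N{(\log\log N)^{3/4-\eps}}\right).
\]
\end{theorem}

The proof starts by multiplying $m-1,m-2,\dots$ by an integer $d$ with many small prime factors. This only adds a constant to $w$. Each number $d(m-k)$ lies on very many progressions obtained in this way. Hence, once the values of $w$ on a sparse random set are revealed, its values along a typical progression become almost independent, while each single value remains hard to predict. Thus $r(m)$ is conditionally Poisson, and a two-point correlation estimate shows that its parameter is close to $1$. Integers with few small prime factors need larger multipliers, which give weaker bounds. Such integers are rare, and the two effects balance at the exponent $1/2$.

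The study of $G(N)$ goes back to Erd\H os, S\'ark\"ozy and Pomerance \cite{EPS}, and the bound $G(N)\gg N/\log\log N$ is in \cite{Kuch}. For $w=\omega$ it was conjectured in \cite{EPS} that $r(m)\ge2$ for a positive proportion of $m$. By Theorem \ref{poisson} this proportion is $1-2/e$. It was known that $r(m)\ge1$ for a positive proportion of $m$; see Gabdullin, Iudelevich and Luca \cite{GIL}.

Several ideas come from elsewhere. Dilation by small primes and trace moments are central in the work of Tao \cite{Tao}, Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pil}. Multipliers with many prime factors are used to work at a single scale in OpenAI's paper \cite{OA1}. The Cauchy--Schwarz step and the substitution $a-b=cj$ in Proposition \ref{two} are taken from \cite{OA2}. Revealing random coordinates is the pinning method of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}, which Brand\~ao and Harrow \cite{BH} applied to graphs of large degree. The passage from correlations to the distribution of $w(n)-w(n+h)$ follows Tao and Ter\"av\"ainen \cite{TT}. Their correlation estimate excludes some scales, and the estimates of \cite{OA1} concern fixed functions and shifts, so we prove the uniform estimate that we need.

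\section{Lemmas}

We assume \eqref{growth} until the last paragraph of the paper. Implied constants may depend on $w$, $H$ and $\eps$. Let $N$ be a large integer and put
\[
L=\log\log N,\qquad K=\lfloor 2L\rfloor,\qquad z_*=\exp((\log L)^3),\qquad \alpha_0=\frac{\log L}{\sqrt L},
\]
\[
J=\left\lceil\frac{\log L}{(\log\log\log L)^{1/2}}\right\rceil,\qquad t=\left\lceil\frac{\log L}{(\log\log\log L)^{1/4}}\right\rceil,\qquad T=\lceil(\log L)^2\rceil .
\]
Thus $J=o(t)$ and $t=o(\log L)$. A quantity is \emph{negligible} if it is $O_B(L^{-B})$ for every fixed $B$. A property holds for \emph{almost all} $n$ if it fails for a negligible proportion of $n\le3N$.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real number $x$ to $\Z$. For a set of primes $\cQ$, let $\lambda(\cQ)=\sum_{p\in\cQ}1/p$, and let $\omega_\cQ(n)$ be the number of $p\in\cQ$ dividing $n$. We use the standard facts that a sum of independent Bernoulli variables is unimodal, and that its atoms are $O(v^{-1/2})$ when its variance is $v$.

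\begin{lemma}\label{tails}
Let $n$ be uniform in $[1,x]$, let $\cQ$ be a set of primes not exceeding $x$, and let $\lambda=\lambda(\cQ)$. Then
\[
\Pb(\omega_\cQ(n)\ge j)\le\lambda^j/j!,\qquad \Pb(\omega_\cQ(n)=0)\ll e^{-\lambda}.
\]
If $\lambda\ll\log L$, then $\Pb(\omega_\cQ(n)<t)\le L^{o(1)}e^{-\lambda}$. If $\lambda\ge1$, then $\Pb(|\omega_\cQ(n)-\lambda|>y\sqrt\lambda)\ll e^{-y/2}$.
\end{lemma}

\begin{proof}
The first inequality is a union bound. By \cite[Theorem 01]{HT} we have $\E\,\tau^{\omega_\cQ(n)}\ll e^{(\tau-1)\lambda}$ for $0\le\tau\le2$. Apply Markov's inequality with $\tau=0$, with an arbitrarily small fixed $\tau>0$, and with $\tau=\exp(\pm1/(2\sqrt\lambda))$.
\end{proof}

The next lemma is a form of the Kubilius model, proved by the Brun--Hooley method.

\begin{lemma}\label{model}
Let $u_1,\dots,u_k$ and $\ell$ be integers with $k^2\le\ell\le\sqrt{\log N}$, and let $\cQ$ be a set of primes not exceeding $y=N^{1/(20\ell)}$. Let $M$ be uniform on an arithmetic progression with at least $\sqrt N$ terms whose difference has no prime factor in $\cQ$. Then the joint law of the events
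\[
p\mid M+u_s\qquad(p\in\cQ,\ s\le k)
\]
is within $O(e^{-\ell})$ in total variation of its law in the \emph{model} where the residues of $M$ modulo the primes of $\cQ$ are independent and uniform.

If the $u_s$ are distinct modulo every prime $p>p_0$, then at a further cost $O(k^2/p_0)$ the events with $p>p_0$ may be taken independent of one another and of the remaining events, with probabilities $1/p$.
\end{lemma}

\begin{proof}
For $0\le i\le2L$ let $\cH_i$ be the set of those classes $-u_s\bmod p$, with $p\in\cQ$ and $y^{2^{-i-1}}<p\le y^{2^{-i}}$, that contain $M$. Put $\ell_i=(i+1)\ell$ and consider the signed measure
\[
\nu_i=\sum_{\cU\subset\cU'\subset\cH_i,\ |\cU'|<\ell_i}(-1)^{|\cU'\setminus\cU|}\delta_\cU .
\]
The Bonferroni inequalities give $\|\nu_i-\delta_{\cH_i}\|_1\le\kappa_i:=2^{\ell_i}\binom{|\cH_i|}{\ell_i}$. Hence
\[
\Big\|\bigotimes_i\nu_i-\bigotimes_i\delta_{\cH_i}\Big\|_1\le\prod_i(1+\kappa_i)-1.
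\]
Both $\bigotimes\nu_i$ and $\prod(1+\kappa_i)$ are linear combinations of indicators of residue classes of $M$. The total norm of the coefficients is at most $\prod_i(4ky^{2^{-i}})^{\ell_i}\le N^{1/5+o(1)}$. So their expectations are within $O(N^{-1/4})$ of their expectations in the model. In the model the $\kappa_i$ are independent and $\E\kappa_i\le O(k)^{\ell_i}/\ell_i!\ll e^{-\ell_i}$. This proves the first claim.

For a single prime $p>p_0$, the laws of $k$ disjoint events and of $k$ independent events of probability $1/p$ differ by $O(k^2/p^2)$. Summing over $p$ gives the second claim.
\end{proof}

Let $\cQ_0$ be the set of primes in $(z_*,N^{1/(20\ell_*)}]$, where $\ell_*=\lceil(\log L)^3\rceil$. Put
\[
R_0=\left\lceil\frac{100\log L}{\log\log L}\right\rceil,\qquad w^\flat(n)=\sum_{p^a\|n,\ p^a\le L^{100}}(w(p^a)-1).
\]
We call $n\ge1$ \emph{typical} if
\[
|w^\flat(n)|\le L^{1/4}\qquad\text{and}\qquad 0\le w(n)-w^\flat(n)-\omega_{\cQ_0}(n)\le R_0.
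\]
Set $w^*(n)=w(n)$ for typical $n$, and $w^*(n)=\infty$ for all other integers. If $d$ is a product of $\kappa$ distinct primes of $\cQ_0$, then
\begin{equation}\label{dilate}
w^*(dn)=w^*(n)+\kappa\qquad\text{whenever }(d,n)=1.
\end{equation}

\begin{lemma}\label{typical}
\textup{(a)} Almost all $n$ satisfy $|w(n)-\omega(n)|\le L^{\eps/2}$ and $L/2\le w(n)\le3L/2$. All but $O(NL^{-40})$ of the integers $n\le3N$ are typical. Also $\sum_{n\le N}w(n)^2\ll NL^2$.

\textup{(b)} Let $\tilde r(m)$ be the number of $1\le k\le K$ with $0\le w^*(m-k)-k<H$. Then the mean of $2^J\binom{\tilde r(m)}J$ over $m\le2N$ is negligible.
\end{lemma}

\begin{proof}
(a) Let $s$ be the squarefull part of $n$. Then $|w(n)-\omega(n)|\ll_\delta s^\delta$, and $s>Z$ for $O(NZ^{-1/2})$ integers $n\le3N$. Together with Lemma \ref{tails}, this gives the first and last claims. If $s\le L^{100}$, then $w^\flat(n)=w(n)-\omega(n)$, and this is at most $L^{1/4}$ in absolute value. The primes up to $3N$ outside $\cQ_0$ have reciprocal sum $O(\log\log L)$. By Lemma \ref{tails}, at most $NL^{-100+o(1)}$ integers $n\le 3N$ are divisible by more than $R_0$ of them.

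(b) The function $w^\flat$ has a period of size $\exp(L^{O(1)})$ with no prime factor in $\cQ_0$. Fix the class of $m$ modulo this period. If $k$ is counted by $\tilde r(m)$, then $\omega_{\cQ_0}(m-k)$ lies in a prescribed set of at most $R_0+H$ integers, all within $L^{1/3}$ of $k$.

For any $J$ values of $k$, Lemma \ref{model} with $\ell=\ell_*$ lets us replace the numbers $\omega_{\cQ_0}(m-k)$ by independent copies of a Bernoulli sum $Z$ of variance $(1+o(1))L$, at a cost $O(J^2/z_*)$. By unimodality,
\[
\sum_k\max_{|a-k|\le L^{1/3}}\Pb(Z=a)\ll1.
\]
Hence the mean in question is at most $O(R_0)^J/J!+O((2K)^JJ^2/z_*)$. This is negligible, since $J\log(J/R_0)/\log L\to\infty$.
\end{proof}

\begin{lemma}\label{mult}
Fix $B\ge1$. Let $\cP$ be the set of primes in $(z_*,z]$, where $\log z\le L^B$ and $\lambda(\cP)\ge1$, and let $\cP'\subset\cP$. Let $\eta=L^{-B}$, let $\kappa$ be an integer with $L^\eps\le\kappa\le L$, and put $\Delta_i=\binom{\kappa+i}i$. There are an integer $D\le z^\kappa$ and a non-empty set $\cD\subset[D,(1+\eta)D]$ of products of $\kappa$ distinct primes of $\cP$, on which $\omega_{\cP'}$ is constant, such that the following hold for $0\le i\le\kappa$.

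\textup{(a)} Among any $U\ge z^{2\kappa}$ consecutive integers, at most $L^{O_B(1)}U|\cD|/(D\Delta_i)$ satisfy $\omega_\cP(v)\ge\kappa+i$.

\textup{(b)} If $\omega_\cP(v)\le\kappa+i$, then $v$ has at most $\Delta_i$ divisors in $\cD$.

\textup{(c)} Any quantity of size $L^{O(J)}/\Delta_t$ is negligible.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\cP)$. The sum of $1/d$ over all products of $\kappa$ distinct primes of $\cP$ is at least $(\lambda-\kappa/z_*)^\kappa/\kappa!\gg\lambda^\kappa/\kappa!$. By the pigeonhole principle we can choose $\cD$ with $|\cD|/D\ge L^{-O_B(1)}\lambda^\kappa/\kappa!$. The count in (a) is at most
\[
2U\frac{\lambda^{\kappa+i}}{(\kappa+i)!}\le 2U\frac{\lambda^\kappa}{\kappa!}\frac{e^\lambda}{\Delta_i},
\]
and $e^\lambda\ll L^B$. Part (b) is clear. Part (c) follows from $\Delta_t\ge(\kappa/t)^t\ge L^{\eps t/2}$ and $J=o(t)$.
\end{proof}

\begin{lemma}[Matom\"aki, Radziwi\l\l, Tao]\label{MRT}
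Let $X,H_0,W\ge10$ satisfy $(\log H_0)^5\le W\le\min(H_0^{1/250},(\log X)^{1/125})$. Put $P_1=W^{200}$, $Q_1=H_0/W^3$ and, for $j\ge2$,
\[
P_j=\exp(j^{4j}(\log Q_1)^{j-1}\log P_1),\qquad Q_j=\exp(j^{4j+2}(\log Q_1)^j).
\]
Suppose that $(\log Q_1)^2\le\frac12\log X$. Let $\cS(X)$ be the set of $n\le X$ that have a prime factor in $[P_j,Q_j]$ for every $j$ with $(\log Q_j)^2\le\frac12\log X$. Let $g$ be multiplicative with $|g|\le1$, and suppose that
\begin{equation}\label{dist}
\sum_{p\le X}\frac{1-\operatorname{Re}(g(p)\overline{\chi(p)}p^{-i\tau})}p\ge3\log W
\end{equation}
for all $|\tau|\le X$ and all Dirichlet characters $\chi$ of modulus at most $W$. Then, uniformly in $\xi$,
\[
\int_{\mathbb R}\Big|\sum_{x\le n\le x+H_0,\ n\in\cS(X)}g(n)e(\xi n)\Big|\,dx\ll W^{-1/6}H_0X.
\]
\end{lemma}

\begin{proof}
See \cite[Theorem 2.3]{MRT}, which gives the better factor $W^{-1/4}(\log H_0)^{1/4}\log\log H_0$.
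\end{proof}

\begin{lemma}[Tropp]\label{Tropp}
Let $\bB$ be a Hermitian $n\times n$ matrix. Let $\|\bB\|$ be its operator norm, $\|\bB\|_{\max}$ the largest modulus of an entry, and $\|\bB\|_{\rm col}$ the largest Euclidean norm of a column. Let $\bR$ be a diagonal matrix with independent Bernoulli entries of mean $\delta$. For $q\ge\max(2,2\log n)$,
\[
(\E\|\bR\bB\bR\|^q)^{1/q}\ll q\|\bB\|_{\max}+\sqrt{\delta q}\,\|\bB\|_{\rm col}+\delta\|\bB\|.
\]
\end{lemma}

\begin{proof}
See \cite[Theorem 1.1]{Tropp}. The diagonal part of $\bB$, treated separately there, has norm at most $\|\bB\|_{\max}$.
\end{proof}

The last lemma is a version of the pinning lemma. Covariances are taken without complex conjugation.

\begin{lemma}\label{pin}
Let $x_u$ \textup{(}$u\in V$, with $V$ finite\textup{)} and $\phi$ be random variables on a finite probability space, with $|\phi|\le1$. Let $0<\rho\le1/2$. Independently of them, choose $\rho'$ uniformly in $[\rho,2\rho]$, and then form $S\subset V$ by keeping each element independently with probability $\rho'$. Write $x_S=(x_u)_{u\in S}$. There are numbers $I_u\ge0$ with $\sum_uI_u\le1/\rho$ such that
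\[
\E\,|\Cov(\phi,\Phi\mid S,x_S)|^2\le\rho^{-|\cT|}\sum_{u\in\cT}I_u
\]
for every $\cT\subset V$ and every function $\Phi$ of $x_\cT$ with $|\Phi|\le1$.
\end{lemma}

\begin{proof}
For a fixed set $S'$ put $\Psi(S')=\E|\E(\phi\mid x_{S'})|^2$. This function is increasing and takes values in $[0,1]$. Let $I_u=\E(\Psi(S\cup\{u\})-\Psi(S\setminus\{u\}))$. For given $\rho'$, the sum over $u$ of these expected differences is the derivative of $\E(\Psi(S)\mid\rho')$ with respect to $\rho'$. Hence $\sum I_u\le1/\rho$.

For fixed $S$, the covariance is the conditional expectation of $(\E(\phi\mid x_{S\cup\cT})-\E(\phi\mid x_S))\Phi$. So its mean square is at most $\Psi(S\cup\cT)-\Psi(S)$. Add the elements of $\cT$ one at a time. For given $\rho'$ and $\cT'\subset\cT$, the set $S\cup\cT'$ has the law of $S$ conditioned on $S\supset\cT'$, and this event has probability at least $\rho^{|\cT|}$. So the step that adds $u$ contributes at most $\rho^{-|\cT|}I_u$.
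\end{proof}

\section{Main results}

We begin with the correlation estimate.

\begin{prop}\label{two}
Let $f,g$ be multiplicative with $|f|=|g|=1$. Suppose that $g(p)=e(\alpha)$ for all $p>e^L$, where $\|\alpha\|\ge\alpha_0$. Then, uniformly in $f$, $g$ and $1\le|h|\le L^2$,
\[
\sum_{|h|<n\le N}f(n)g(n+h)\ll NL^{-10}.
\]
\end{prop}

\begin{proof}
Put $\eta=L^{-200}$, $\beta=L^{-C_1}$ and $W=L^{C_2}$, where $C_1$ is a large constant and $C_2$ is large in terms of $C_1$. Let $H_0=W^3\exp(L^{25})$ and take $P_j,Q_j$ from Lemma \ref{MRT}. Let $\cP$, $\cC$, $\cA$ be the sets of primes in
\[
(z_*,\exp(L^{11})],\qquad[\exp(L^{13}),\exp(L^{24})],\qquad[P_2,Q_2]
\]
respectively. Then $2^8L^{25}\le\log a\le2^{10}L^{50}$ for $a\in\cA$. Let $\cS'$ be the set of positive integers with a prime factor in $[P_j,Q_j]$ for every $j\ge3$ such that $(\log Q_j)^2\le\log N$. Define
\[
g_i(l)=\frac{g(l)}{1+\omega_\cC(l)}\quad\text{if }l\in\cS'\text{ and }\omega_\cP(l)=i,\qquad g_i(l)=0\quad\text{otherwise}.
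\]

\emph{Step 1: a quadratic form.} By Lemma \ref{tails}, all but $O(NL^{-10})$ of the integers $n\le N$ satisfy
\[
\omega_\cA(n)\ge1,\qquad\omega_\cC(n+h)\ge1,\qquad n+h\in\cS',\qquad t\le\omega_\cP(n+h)\le T,
\]
and are such that neither $n$ nor $n+h$ is divisible by the square of a prime of $\cA\cup\cC$. So, by Ramar\'e's identity, our sum equals
\[
\sum_{i=t}^T\ \sum_{a\in\cA}\sum_{c\in\cC}\ \sum_{\substack{m\le N/a\\ c\mid am+h}}\frac{f(a)f(m)g(c)}{1+\omega_\cA(m)}\,g_i\Big(\frac{am+h}c\Big)+O(NL^{-10}).
\]
Split this into $O(L^{75}\eta^{-2})$ pieces, in each of which $i$ is fixed and
\[
a\in\cA'=\cA\cap[A,(1+\eta)A),\qquad c\in\cC'=\cC\cap[C,(1+\eta)C).
\]
It suffices to bound each piece by $O(\eta^{5/2}N)$. Replacing $m\le N/a$ by $m\le N/A$ costs $O(\eta^3N)$. Put $Y=NA/C$. By the Cauchy--Schwarz inequality in $(c,m)$, it is enough to prove that
\begin{equation}\label{goal1}
\Sigma:=\sum_{c\in\cC'}\sum_{m\le N/A}\Big|\sum_{a\in\cA',\ c\mid am+h}f(a)g_i\Big(\frac{am+h}c\Big)\Big|^2\ll\eta^4Y.
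\end{equation}

Expand the square as a sum over $a,b\in\cA'$. The terms $a=b$ give $O(N)$. In the other terms $c\nmid m$, because $c\nmid h$. So $a=b+cj$ with $0<|j|\le J_0:=\lfloor A/C\rfloor$. Put
\[
v=\frac{b(am+h)}c,\qquad\text{so that}\qquad v+hj=\frac{a(bm+h)}c .
\]
There are $O(\eta^3A^2)$ triples $(b,c,j)$. For each of them, $v$ runs through the class modulo $ab$ defined by $b\mid v$ and $a\mid v+hj$, in an interval with endpoints $O(\eta Y)$ and $Y+O(\eta Y)$. We may therefore alter a proportion $O(\eta)$ of the terms of each such progression, at a total cost $O(\eta^4Y)$.

Set $F_i(v,b)=\overline{f(b)g(b)}\,g_i(v)$ if $b$ is the one and only prime of $\cA'$ dividing $v$, and $F_i(v,b)=0$ for all other $(v,b)\in\Z^2$. Our summand equals $F_i(v,b)\overline{F_i(v+hj,a)}$, unless $b^2\mid v$, or $a^2\mid v+hj$, or a third prime of $\cA'$ divides $v(v+hj)$. These exceptions form a proportion $O(\eta)$.

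Take $\cD$ from Lemma \ref{mult} with $B=200$, $\kappa=\lfloor L\rfloor$ and $\cP'=\emptyset$, so that $D\le\exp(L^{12})$. For $d\in\cD$ we have $F_{\kappa+i}(dv,b)=g(d)F_i(v,b)$ if $(d,v)=1$. The terms with $(d,v(v+hj))>1$ form a negligible proportion. Let $U=\lfloor A/10\rfloor$, let $M$ be a uniform random integer in $[1,DY]$, and put
\[
F^d(v,b)=F_{\kappa+i}(dv,b)\,1_{M<dv\le M+U}.
\]
Define an operator on $\ell^2(\Z^2)$ by
\[
\bT F(v,b)=\sum_{c\in\cC'}\sum_{0<|j|\le J_0}F(v+hj,b+cj).
\]
Since $|dhj|\le\eta U$ and $d=(1+O(\eta))D$, we obtain, for every $d\in\cD$,
\begin{equation}\label{form}
\Sigma=\frac{DY}U\,\E\langle F^d,\bT F^d\rangle+O(\eta^4Y).
\end{equation}

\emph{Step 2: major arcs.} The Fourier multiplier of $\bT$ is $\sigma(\xi,\theta)=\sum_{c,j}e(j(h\xi+c\theta))$. It is real and even, and $|\sigma|\le A$. Let $\mathfrak M\subset(\mathbb R/\Z)^2$ be the set where $|\sigma|>\beta A$. Write $\bT=\bT_1+\bT_2$, where $\bT_1$ has multiplier $\sigma1_{\mathfrak M}$. Then $\|\bT_2\|\le\beta A$.

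Let $(\xi,\theta)\in\mathfrak M$ and $\delta_0=2/(\beta J_0)$. Summing the geometric series in $j$, we see that $\|h\xi+c\theta\|\le\delta_0$ for at least $\beta C/4$ integers $c\in[C,2C]$. Two of them differ by some $q_0\ll1/\beta$. Hence $\theta=q_1/q_0+\theta'$ with $q_1\in\Z$ and $|\theta'|\le2\delta_0$. There are also two of them that are congruent modulo $q_0$ and differ by $\gg\beta C$. Since $C\delta_0=o(1)$, this gives $\theta'\ll1/(\beta^2A)$, and then $\|q_0h\xi\|\ll1/(\beta^3J_0)$. So $\mathfrak M$ is covered by $L^{O(C_1)}$ boxes of size $J_0^{-1}\times A^{-1}$.

Fix $d$ and $\theta$, and put $X=2Y$, so that $N\le X\le N^2$. For $v\le X$ the function
\[
\Gamma(v):=\sum_bF_{\kappa+i}(dv,b)e(b\theta)=g_{\kappa+i}(dv)\,1_{\omega_{\cA'}(v)=1}\prod_{b\in\cA',\ b\mid v}\overline{f(b)g(b)}e(b\theta)
\]
is bounded by $1$. It is supported in $\cS(X)$, because $\cP\subset[P_1,Q_1]$, $i\ge1$ and $\cA'\subset[P_2,Q_2]$.

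On $\cS(X)$ it is a combination, of total weight $O(1)$, of $1$-bounded multiplicative functions equal to $e(\alpha)$ at all primes $p>\exp(\sqrt{\log N})$. Indeed, $v\mapsto g(dv)/g(d)$ is multiplicative. The conditions on $\omega_\cP$ and $\omega_{\cA'}$ are detected by additive characters, and $(1+\omega_\cC)^{-1}=\int_0^1\tau^{\omega_\cC}d\tau$. Finally, $\cS'$ involves at most one interval $[P_j,Q_j]$ that $\cS(X)$ does not, and the indicator of having a prime factor there is a difference of two multiplicative functions.

These functions satisfy \eqref{dist}. To see this, keep only the primes $\exp((\log N)^{3/4})<p\le X$, whose reciprocal sum is $L/4+O(1)$. Use the prime number theorem in progressions with the Vinogradov--Korobov zero-free region. Over these primes, the sum of $\overline{\chi(p)}p^{-1-i\tau}$ is $O(1)$ if $\chi$ is non-principal or $|\tau|\ge1$. In the remaining case it is $\vartheta+O(1)$ for some real $0\le\vartheta\le L/4$, the main term coming from $\log p\le1/|\tau|$. So the left side of \eqref{dist} is $\gg\|\alpha\|^2L\ge(\log L)^2$.

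Let $I=(M/d,(M+U)/d]$. Since $H_0=o(J_0)$, Plancherel's theorem gives, for any $\xi_0$,
\begin{align*}
\int_{|\xi-\xi_0|\le1/J_0}\Big|\sum_{v\in I}\Gamma(v)e(\xi v)\Big|^2d\xi
&\ll\frac1{H_0^2}\int_{\mathbb R}\Big|\sum_{v\in I\cap[x,x+H_0]}\Gamma(v)e(\xi_0v)\Big|^2dx\\
&\ll H_0+\frac1{H_0}\int_I\Big|\sum_{x\le v\le x+H_0}\Gamma(v)e(\xi_0v)\Big|\,dx.
\end{align*}
A given $x$ lies in $I$ with probability $O(U/(DY))$. By Lemma \ref{MRT}, the expectation of the last line is $O(W^{-1/6}U/D)$. Integrating over $\theta$ and summing over the boxes, we get
\begin{equation}\label{major}
\frac{DY}U\,\E|\langle F^d,\bT_1F^d\rangle|\le L^{O(C_1)}W^{-1/6}Y\le\eta^4Y
\end{equation}
if $C_2$ is large enough.

\emph{Step 3: minor arcs.} Now we average over $d$. Let $V=\{1\le u\le U:\omega_\cP(M+u)=\kappa+i\}$, and let $k_2$ be the convolution kernel of $\bT_2$. Define a Hermitian matrix $\bB$, indexed by $\{1,\dots,U\}\times\cA'$, by
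\[
\bB_{(u,b),(u',a)}=\frac{1_{u,u'\in V}}{\Delta_i}\sum_{\substack{d\in\cD\\ d\mid M+u,\ d\mid M+u'}}k_2\Big(\frac{u'-u}d,\,a-b\Big).
\]
Let $\bR$ be the diagonal projection onto the indices with $b\mid M+u$. The vector $(F_{\kappa+i}(M+u,b))$ is fixed by $\bR$, vanishes for $u\notin V$, and has squared norm at most $|V|$. So Lemma \ref{mult}(a) gives
\begin{equation}\label{minor}
\frac{DY}{U|\cD|}\Big|\sum_{d\in\cD}\langle F^d,\bT_2F^d\rangle\Big|\le\frac{DY\Delta_i|V|}{U|\cD|}\|\bR\bB\bR\|\le L^{O(1)}Y\|\bR\bB\bR\|,
\end{equation}
with an exponent independent of $C_1$ and $C_2$. We shall show that $\E\|\bR\bB\bR\|\ll\beta$. For large $C_1$, this and \eqref{form}--\eqref{minor} give \eqref{goal1}.

For $u\in V$, at most $\Delta_i$ elements of $\cD$ divide $M+u$. Hence $\|\bB\|\le\|\bT_2\|\le\beta A$. Write $\bB=\bB_0-\bB_1$ according to $\bT_2=\bT-\bT_1$.

The entries of $\bB_0$ vanish when $a=b$. Otherwise the prime $c\mid a-b$ can be chosen in at most $\log A$ ways, and it determines $j$ and $d$. So the entries of $\bB_0$ lie in $[0,(\log A)/\Delta_i]$, and its column sums are at most $A$.

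The kernel of $\bT_1$ is bounded by $A|\mathfrak M|\le L^{O(C_1)}/J_0$, and its squared $\ell^2$ norm is at most $A^2|\mathfrak M|$. By the triangle inequality, the same bounds hold for the entries and columns of $\bB_1$. We conclude that $\|\bB\|_{\max}$ and $A^{-1}\|\bB\|_{\rm col}^2$ are negligible.

First work in the model of Lemma \ref{model} for the primes of $\cP\cup\cA'$. Fix the residues modulo the primes of $\cP$, which determine $\bB$. For each $b$ independently, $\bR$ selects at most one $u$, and each $u$ has probability $1/b$. Independent selection at rate $\delta=2/A$ produces each singleton with probability $\delta(1-\delta)^{U-1}\ge1/b$. So the two selections can be coupled so that ours is contained in the independent one. Let $q$ be the least even integer exceeding $4\log A$. Lemma \ref{Tropp} gives
\[
\E\operatorname{tr}(\bR\bB\bR)^q\le A^2\,O(\beta)^q.
\]
This trace is a sum of at most $A^{2q}$ terms. Each term is bounded by $1$ and depends only on which primes of $\cP\cup\cA'$ divide $q$ given shifts of $M$. By Lemma \ref{model} with $\ell=\lfloor\sqrt{\log N}\rfloor$, returning to the true $M$ changes the expectation by $O(A^{2q}e^{-\ell})=O(\beta^q)$. H\"older's inequality now gives $\E\|\bR\bB\bR\|\ll\beta$.
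\end{proof}

Call $\cB\subset\Z$ \emph{admissible} if membership of $n$ in $\cB$ depends only on $(\omega_{\cQ_1}(n),\omega_{\cQ_2}(n))$, for some sets $\cQ_1,\cQ_2$ of primes in $(z_*,e^L]$. In particular $\Z$ is admissible. Put
\[
\mu(\cB)=\frac{|\cB\cap[1,N]|}N,\qquad r_\cB(m)=|\{1\le k\le K: m-k\in\cB,\ w^*(m-k)=k\}|.
\]

\begin{prop}\label{second}
Let $\cB$ be admissible, let $\mu=\mu(\cB)$, and let $m$ be uniform in $[1,N]$. Then $\E r_\cB=\mu+O(L^{-5})$ and
\[
\E\, r_\cB(r_\cB-1)=\mu^2\Big(1-\frac1{2\sqrt{\pi L}}\Big)+O(\mu L^{-3/4+\eps}+L^{-5}).
\]
\end{prop}

\begin{proof}
We may assume that $\eps$ is small. Let $n$ also be uniform in $[1,N]$. Terms with non-positive arguments are omitted throughout. Lemma \ref{typical}(a) gives the first formula, and also
\begin{equation}\label{fact}
\E\, r_\cB(r_\cB-1)=\sum_{0<|h|<K}\Pb\big(n,n+h\in\cB,\ w(n)-w(n+h)=h\big)+O(L^{-30}).
\end{equation}
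Fix a smooth even function $\phi_0:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\in\Z$ put
\[
\varphi(j)=\int\phi_0(\alpha/\alpha_0)e(j\alpha)\,d\alpha,\qquad\varphi_2=\varphi*\varphi.
\]
Then $\sum_j\varphi(j)=1$, $\varphi_2(0)\ll\alpha_0$ and $\varphi(j)\ll_B\alpha_0(1+\alpha_0|j|)^{-B}$. Let
\[
Z=\sum_{k=1}^K1_\cB(m-k)\,\varphi(w(m-k)-k).
\]
Almost all values of $w$ lie in $[L/2,3L/2]$. So, up to negligible errors, $\E Z=\mu$ and
\[
\E Z^2=\mu\varphi_2(0)+\sum_{0<|h|<K}\E\,1_\cB(n)1_\cB(n+h)\,\varphi_2(w(n)-w(n+h)-h).
\]

The Fourier transform of $1_{\{0\}}-\varphi_2$ is bounded by $1$ and vanishes for $\|\alpha\|\le\alpha_0$. For almost all $n$ both $\omega_{\cQ_1}(n)$ and $\omega_{\cQ_2}(n)$ are less than $T$. For these $n$, $1_\cB(n)$ is a combination, of total weight at most $T^2$, of the multiplicative functions $e((a_1\omega_{\cQ_1}(n)+a_2\omega_{\cQ_2}(n))/T)$. Hence Proposition \ref{two} and \eqref{fact} give
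\begin{equation}\label{smooth}
\E\, r_\cB(r_\cB-1)-\mu^2=\E(Z-\mu)^2-\mu\varphi_2(0)+O(L^{-8}).
\end{equation}

Let $\cQ$ be the set of primes in $(e^L,N^{1/L^3}]$, so that $\lambda(\cQ)=L+O(\log L)$. Define $Z'$ like $Z$, with $\omega_\cQ$ in place of $w$. We omit negligible errors for the rest of the proof. By Lemma \ref{model}, the $2K$ variables $1_\cB(m-k)$ and $\omega_\cQ(m-k)$ may be treated as independent. Parseval's identity then gives
\begin{align*}
\E(Z'-\mu)^2&=\mu\varphi_2(0)-\mu^2\int\phi_0(\alpha/\alpha_0)^2\prod_{p\in\cQ}\Big(1-\frac4p\Big(1-\frac1p\Big)\sin^2\pi\alpha\Big)d\alpha\\
&=\mu\varphi_2(0)-\mu^2\Big(\frac1{2\sqrt{\pi L}}+O(L^{-1})\Big).
\end{align*}
In particular $\E(Z'-\mu)^2\ll\mu\alpha_0$.

By Lemmas \ref{tails} and \ref{typical}, $|w(n)-\omega_\cQ(n)|\le2L^{\eps/2}$ for almost all $n$. So, outside a negligible event, the mean value theorem gives
\[
|Z-Z'|\ll L^{\eps/2}\alpha_0^2\sum_{k=1}^K\frac{1_\cB(m-k)}{(1+\alpha_0|\omega_\cQ(m-k)-k|)^2}.
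\]
The terms of this sum lie in $[0,1]$, may be treated as independent, and have total mean $O(\mu/\alpha_0)$. Hence $\E|Z-Z'|^2\ll\mu L^\eps\alpha_0^2$. By the Cauchy--Schwarz inequality, $\E(Z-\mu)^2$ and $\E(Z'-\mu)^2$ differ by $O(\mu L^{\eps/2}\alpha_0^{3/2})$. Now use \eqref{smooth}.
\end{proof}

\begin{prop}\label{gen}
Let $m$ be uniform in $[1,N]$. Uniformly for complex $|\zeta_0|,\dots,|\zeta_{H-1}|\le1$,
\[
\E\prod_{h=0}^{H-1}\zeta_h^{\,r(m+h)}=\exp\Big(\sum_{h=0}^{H-1}(\zeta_h-1)\Big)+O(L^{-1/2+\eps}).
\]
\end{prop}

\begin{proof}
It suffices to take $\eps<1/100$ and obtain the error $O(L^{-1/2+4\eps})$. Put $\psi(h)=\zeta_h-1$ for $0\le h<H$, and $\psi=0$ at all other integers and at $\infty$. Let $\sigma=\sum_h\psi(h)$, so that $\operatorname{Re}\sigma\le0$. For $\cB\subset\Z$ let
\[
X(\cB)=\prod_{1\le k\le K,\ m-k\in\cB}\big(1+\psi(w^*(m-k)-k)\big).
\]
Each integer $n$ affects these products, and the product in the proposition, for at most $H$ values of $m$. So, by Lemma \ref{typical}(a), the required expectation is $\E X(\Z)+O(L^{-40})$. For the same reason, changing $\cB$ on a set $\cB'$ changes $\E X(\cB)$ by $O(\mu(\cB'))$.

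\emph{Step 1: levels.} For $0\le s\le s_1:=\lceil\frac12L^\eps\log L\rceil$, let $\cP_s$ be the shortest initial segment of the primes exceeding $z_*$ with $\lambda(\cP_s)\ge1+sL^{-\eps}$. Let $\cG_s=\{n:\omega_{\cP_s}(n)\ge t\}$. By Lemma \ref{tails}, $\mu(\cG_0)$ is negligible and
\begin{equation}\label{rare}
1-\mu(\cG_s)\ll L^\eps e^{-\lambda(\cP_s)}.
\end{equation}
For $s=s_1$ this is $O(L^{-1/2+\eps})$. So it suffices to show, for $1\le s\le s_1$, that
\begin{equation}\label{level}
\E X(\cG_s)=e^{\sigma\mu(\cG_s\setminus\cG_{s-1})}\,\E X(\cG_{s-1})+O(L^{-1/2+2\eps}).
\end{equation}

Fix $s$ and write $\cP=\cP_s$, $\cP'=\cP_{s-1}$, $\lambda=\lambda(\cP)$ and $z=\max\cP$. Then $e^\lambda\ll\sqrt L$ and $\log z\ll e^\lambda(\log L)^3$. With $b=\lceil2/\eps\rceil$, define the admissible sets
\begin{align*}
\cB_0&=\{n:\omega_{\cP'}(n)<t\le\omega_\cP(n)\le t+b\},\\
\cB_c&=\{n:\omega_{\cP'}(n)\ge t,\ \omega_\cP(n)=t+c-1\}\qquad(1\le c\le T).
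\end{align*}
We have $\lambda(\cP\setminus\cP')\le2L^{-\eps}$. So by Lemma \ref{tails}, up to sets with $\mu\ll L^{-2}$, the set $\cB_0$ is $\cG_s\setminus\cG_{s-1}$ and the sets $\cB_1,\dots,\cB_T$ partition $\cG_{s-1}$. Put
\[
\mu_c=\mu(\cB_c),\quad a_c=e^{\sigma\mu_c},\quad X_c=X(\cB_c),\quad X_{>c}=\prod_{c<c'\le T}X_{c'},\quad\gamma=L^\eps(e^\lambda/L)^{1/2}.
\]
We shall prove that
\begin{equation}\label{goal2}
\E(X_0-a_0)X_{>0}\ll T\gamma\sqrt{\mu_0}+L^{-1}.
\end{equation}
By \eqref{rare} we have $\mu_0\ll L^\eps e^{-\lambda}$, so \eqref{goal2} implies \eqref{level}.

\emph{Step 2: dilation.} Take $\cD$ from Lemma \ref{mult} with $B=20$ and $\kappa=\lceil L^\eps\rceil$, and let $\kappa'$ be the value of $\omega_{\cP'}$ on $\cD$. Put $U=z^{3\kappa}$, so that
\begin{equation}\label{U}
\log U\ll L^\eps e^\lambda(\log L)^3\ll L^{3/5}.
\end{equation}
A \emph{line} is a pair $(d,j)$ with $d\in\cD$ and $K<j\le K+\lfloor U/(4D)\rfloor$. The number of lines is $n_0\asymp U|\cD|/D$. Choose an integer $M\in[1,DN]$ and a line, uniformly and independently, and put
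\[
m=\lfloor M/d\rfloor+j,\qquad u_k=d(m-k)-M\in[1,U]\qquad(1\le k\le K).
\]
Given the line, $m$ lies in $[1,N+U]$ and takes each value with probability at most $(1+L^{-20})/N$. So its law is within $O(L^{-20})$ of the uniform law on $[1,N]$, and we may use this $m$ in \eqref{goal2}.

For $1\le u\le U$ let $x_u=w^*(M+u)-\kappa$ if this lies in $[0,3L]$, and let $x_u=\infty$ otherwise. Let $V_c$ be the set of $u$ for which $\omega_{\cP'}(M+u)-\kappa'$ and $\omega_\cP(M+u)-\kappa$ satisfy the conditions imposed on $\omega_{\cP'}(n)$ and $\omega_\cP(n)$ in $\cB_c$. Put $\xi_k=\psi(x_{u_k}-k)$.

Outside an event of probability $O(K\kappa/z_*)$, the integer $d$ is coprime to every $m-k$. In that case $u_k\in V_c$ if and only if $m-k\in\cB_c$, and \eqref{dilate} gives $\xi_k=\psi(w^*(m-k)-k)$. So we may redefine
\[
X_c=\prod_{k:\,u_k\in V_c}(1+\xi_k).
\]

Let $V_{\ge c}=\bigcup_{c'\ge c}V_{c'}$, and let $\deg u$ be the number of $d\in\cD$ dividing $M+u$. For given $M$, $u$ and $k$, the lines with $u_k=u$ have distinct values of $d$, and there are at most $\deg u$ of them. With $i=\max(t,t+c-1)$, Lemma \ref{mult} gives
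\begin{equation}\label{sizes}
|V_{\ge c}|\le L^{O(1)}n_0/\Delta_i,\qquad \deg u\le\Delta_{i+b}\le L^{O(1)}\Delta_i\quad(u\in V_c).
\end{equation}

By \emph{the residues} we mean the residues of $M$ modulo the primes of $\cP$. They determine the sets $V_c$, the degrees, and the points $u_k$ of every line. Let $\rho=L^{-C_3}$ with $C_3$ a large constant. Choose $S\subset\{1,\dots,U\}$ as in Lemma \ref{pin}, independently of $M$ and the line. Let $\cF_c$ be the $\sigma$-algebra generated by the residues, the line, $S$, and the values $x_u$ with $u\in S\cap V_{\ge c}$. Note that $\cF_c\subset\cF_0$. Write $\E_c$, $\Pb_c$, $\Cov_c$ for conditioning on $\cF_c$, and put
\[
Y_c=\prod_{k:\,u_k\in V_c}(1+\E_c\xi_k),\qquad\Lambda_c=\sum_{k:\,u_k\in V_c}\E_c\xi_k,\qquad\Sigma=\sum_{k:\,u_k\in V_0}\xi_k-\sigma\mu_0 .
\]
We write $Z\approx Z'$ if $\E|Z-Z'|$ is negligible.

\emph{Step 3: conditional independence.} Fix $k_0$ and a set $\cT\subset\{1,\dots,K\}\setminus\{k_0\}$ with $|\cT|\le J$. Let $\phi$ be a fixed function of $x_{u_{k_0}}$, and $\Phi$ a fixed function of $(x_{u_k})_{k\in\cT}$, both bounded by $1$. Let $\mathcal E$ be the event that $u_{k_0}\in V_{\ge0}$ and $u_k\in V_{\ge c}$ for all $k\in\cT$. We claim that
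\begin{equation}\label{cov}
\E\,1_{\mathcal E}|\Cov_c(\phi,\Phi)|^2\le L^{O(J)}/\Delta_t .
\end{equation}
To see this, condition on the residues, fix $u\in V_{\ge0}$, and apply Lemma \ref{pin} to $\phi(x_u)$ with $V=V_{\ge c}$. For each $k\in\cT$, the lines with $u_{k_0}=u$ have distinct points $u_k=u+d(k_0-k)$. So the mean squares for these lines have sum at most $J\rho^{-J-1}$. Sum over $u$, divide by $n_0$, and use \eqref{sizes} for $V_{\ge0}$. This gives \eqref{cov}.

By Lemma \ref{mult}(c), we may use \eqref{cov} $L^{O(J)}$ times with a negligible total error. Let $\cI$ be one of the sets $\{k:u_k\in V_{\ge c}\}$ and $\{k:u_k\in V_{\ge c+1}\}$. Let $\mathsf e_j$ denote the $j$th elementary symmetric polynomial in variables indexed by $\cI$. Splitting off one factor at a time, we get
\[
\E_c\,\mathsf e_j(\xi_k)\approx \mathsf e_j(\E_c\xi_k)\quad(j<J),\qquad \E_c\,\mathsf e_J(|\xi_k|)\approx \mathsf e_J(\E_c|\xi_k|).
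\]
For any complex numbers $y_k$ with $|1+y_k|\le1$ we have
\[
\Big|\prod_{k\in\cI}(1+y_k)-\sum_{j<J}\mathsf e_j(y_k)\Big|\le \mathsf e_J(|y_k|),
\]
as one sees by grouping the remaining monomials according to their first $J$ factors. Moreover $\E\,\mathsf e_J(|\xi_k|)$ is negligible by Lemma \ref{typical}(b), since the exceptional event of Step 2 adds only $O((2K)^JK\kappa/z_*)$.

So, for $\Pi=\prod_{k\in\cI}(1+\xi_k)$, we have $\E_c\Pi\approx\prod_{k\in\cI}(1+\E_c\xi_k)$. Using both choices of $\cI$, we obtain
\begin{equation}\label{ind1}
\E_c\big((X_c-a_c)X_{>c}\big)\approx(Y_c-a_c)\,\E_cX_{>c}\qquad(0\le c\le T).
\end{equation}
The same truncation and \eqref{cov} give $\Cov_c(\Sigma,\Pi)\approx0$ whenever $\cI$ contains no $k$ with $u_k\in V_0$. Here it matters that $u_{k_0}$ need not lie in $V_{\ge c}$. Thus
\begin{equation}\label{ind2}
\Cov_0(\Sigma,X_{>0})\approx0,\qquad\Cov_c\big(\Sigma,(X_c-a_c)X_{>c}\big)\approx0\quad(1\le c\le T).
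\end{equation}

\emph{Step 4: single values remain unpredictable.} Fix $c$ and $0\le h<H$, and put $\pi_k=1_{u_k\in V_c}\Pb_c(x_{u_k}=k+h)$. We claim that
\begin{equation}\label{spread}
\E\sum_k\pi_k^2\ll\gamma\mu_c+L^{-5}.
\end{equation}
Let $a(u)$ be the least integer $a\in[0,3L]$ that maximises $\Pb_c(x_u=a)$. It does not depend on the line. Since $\sum_k\Pb_c(x_u=k+h)^2\le\Pb_c(x_u=a(u))$, the left side of \eqref{spread} is at most
\begin{equation}\label{guess}
\frac1{n_0}\E\sum_{u\in V_c}\deg u\cdot1_{x_u=a(u)}.
\end{equation}
For any function $\Theta\ge0$ on the positive integers,
\begin{equation}\label{pull}
\frac1{n_0}\E\sum_{u\le U}\deg u\cdot\Theta(M+u)\ll\max_{d\in\cD}\frac1N\sum_{n\le N+U}\Theta(dn).
\end{equation}
The integers $n$ with $(d,n)>1$ form a negligible proportion. In particular,
\[
\frac1{n_0}\E\sum_{u\in V_c}\deg u\ll\mu_c+L^{-5}.
\]

Let $\cQ$ be the set of primes in $(e^L,N^{1/(20U^2)}]$, and let $\lambda'\ll\log U$ be the reciprocal sum of the other primes up to $3N$. By \eqref{U}, $\gamma\sqrt L\ge L^{\eps/3}\sqrt{\lambda'}$. So Lemmas \ref{tails} and \ref{typical} give $|w(n)-\omega_\cQ(n)-\lambda'|\le\gamma\sqrt L$ for almost all $n$. By \eqref{pull}, up to a negligible error we may bound \eqref{guess} by replacing the event $x_u=a(u)$ with
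\begin{equation}\label{near}
|\omega_\cQ(M+u)+\lambda'-a(u)|\le\gamma\sqrt L.
\end{equation}

Given the residues and $S$, the function $a(\cdot)$ belongs to a fixed family of at most $(4L)^{|S\cap V_{\ge c}|}$ functions. Bound the sum over $u$ by its maximum over this family. This maximum is always $O(n_0)$. For fixed $S$, it depends only on which primes of $\cP\cup\cQ$ divide each of $M+1,\dots,M+U$. Apply Lemma \ref{model} with $\ell=U^2$ and $p_0=e^L$, which is allowed by \eqref{U}. At a negligible cost, the variables $\omega_\cQ(M+u)$ become Bernoulli sums of variance $(1+o(1))L$, independent of one another and of the residues. Each event \eqref{near} then has probability $O(\gamma)$.

If each of $Z_1,\dots,Z_F$ is a sum of independent variables with values in $[0,\Delta]$, then $\E e^{Z_j/\Delta}\le e^{2\E Z_j/\Delta}$. Jensen's inequality then gives
\[
\E\max_jZ_j\le2\max_j\E Z_j+\Delta\log F.
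\]
Apply this given the residues and $S$, and then average. By \eqref{sizes}, the quantity \eqref{guess} is $\ll\gamma\mu_c+L^{-5}+L^{O(1)}\rho$, with an exponent independent of $C_3$. This proves \eqref{spread} for large $C_3$.

\emph{Step 5: conclusion.} The number $r'$ of $k$ with $u_k\in V_c$ and $x_{u_k}=k+h$ equals $r_{\cB_c}(m+h)$ outside an event of probability $O(L^{-30})$. Both are at most $K$, so the formulas of Proposition \ref{second} hold for $r'$. We have $\E_cr'=\sum_k\pi_k$, and \eqref{cov} gives $\E_c\,r'(r'-1)\approx\sum_{k\ne k'}\pi_k\pi_{k'}$. Hence
\[
\E\Big(\sum_k\pi_k-\mu_c\Big)^2=\E\sum_k\pi_k^2+O(\mu_cL^{-1/2}+L^{-5}).
\]
Using \eqref{spread} and combining the $H$ values of $h$, we get
\begin{equation}\label{var}
\E|\Lambda_c-\sigma\mu_c|^2+\E\sum_{k:\,u_k\in V_c}|\E_c\xi_k|^2\ll\gamma\mu_c+L^{-5}.
\end{equation}

Since $|1+\E_c\xi_k|\le1$, we have $\operatorname{Re}\E_c\xi_k\le0$. Therefore $|Y_c-e^{\Lambda_c}|\le\sum_{k:\,u_k\in V_c}|\E_c\xi_k|^2$. Also $\Lambda_0-\sigma\mu_0=\E_0\Sigma$. Taylor's formula in the left half-plane and \eqref{var} now give
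\begin{equation}\label{taylor}
\E|Y_0-a_0-a_0\E_0\Sigma|\ll\gamma\mu_0+L^{-5},\qquad\E|Y_c-a_c|^2\ll\gamma .
\end{equation}
By \eqref{ind1}, \eqref{taylor} and \eqref{ind2},
\[
\E(X_0-a_0)X_{>0}=a_0\,\E(\Sigma X_{>0})+O(\gamma\mu_0+L^{-5}).
\]
Insert the identity
\[
X_{>0}=a_1\cdots a_T+\sum_{c=1}^Ta_1\cdots a_{c-1}(X_c-a_c)X_{>c}.
\]
All $|a_c|\le1$, and $\E\Sigma\ll L^{-5}$ by Proposition \ref{second}. For $c\ge1$, \eqref{ind1} and \eqref{ind2} show that, up to a negligible error,
\[
|\E\,\Sigma(X_c-a_c)X_{>c}|\le\E\big(|\E_c\Sigma|\,|Y_c-a_c|\big)\le\big(\E|\E_0\Sigma|^2\big)^{1/2}\big(\E|Y_c-a_c|^2\big)^{1/2}.
\]
The last step uses $\cF_c\subset\cF_0$. By \eqref{var} and \eqref{taylor}, the right side is $\ll\gamma\sqrt{\mu_0}+L^{-2}$. Summing over $c$ proves \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
By Proposition \ref{gen} and Cauchy's integral formula, every term of $\mathfrak d_H(N)$ is $O(L^{-1/2+\eps/2})$. So the terms with all $j_h\le\log L$ contribute $O(L^{-1/2+\eps})$. The Poisson law gives negligible mass to the other terms, and both laws have total mass $1$. The upper bound follows.

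For the lower bound it suffices to treat $H=1$, since $\mathfrak d_H\ge\mathfrak d_1$. By Lemma \ref{typical}, $r_\Z(m)=r(m)$ outside an event of probability $O(L^{-40})$, and $\Pb(r_\Z\ge J)$ is negligible. Also $r_\Z\le K$. Hence
\[
\E\,r_\Z(r_\Z-1)=\sum_{j<J}j(j-1)\Pb(r=j)+O(L^{-30})=1+O(J^2\mathfrak d_1(N)+L^{-30}).
\]
Comparing with Proposition \ref{second}, we obtain $\mathfrak d_1(N)\gg L^{-1/2}J^{-2}\gg L^{-1/2}(\log L)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
The quantity $N\,\E\,r_\Z(r_\Z-1)$ counts those pairs in $G(N)$ for which both numbers are typical, both values of $w$ lie in $[1,K]$, and $n+w(n)\le N$. Consider any other pair, ordered so that $n<n'$. Then $n'\le n+w(n)$ and $w(n')<w(n)$. By Lemma \ref{typical}(a), there are $O(NL^{-39})$ such pairs with $w(n)\le K$. The number of the remaining ones is at most
\[
\sum_{n\le N,\ w(n)>K}w(n)\ll NL^{-10},
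\]
by the same lemma and the Cauchy--Schwarz inequality. Now apply Proposition \ref{second} with $\cB=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|\Xi(N)/N-1/e|\le\mathfrak d_1(N)$, so the first claim follows from Theorem \ref{poisson}.

Now drop \eqref{growth}. For an integer $B\ge1$, define an additive function by $w_B(p^a)=\min(w(p^a),B)$. It satisfies \eqref{growth}. It differs from $w$ at no more than $\delta_BN$ integers $n\le N$, where $\delta_B$ is the sum of $p^{-a}$ over the prime powers with $w(p^a)>B$. All of these have $a\ge2$, so $\delta_B\to0$ as $B\to\infty$. Changing one value of $w$ changes $\Xi(N)$ by at most $1$. Therefore $\limsup_{N\to\infty}|\Xi(N)/N-1/e|\le\delta_B$ for every $B$, which proves the second claim.
\end{proof}

\end{document}
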